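\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newcommand{\tO}{\tilde O}

\title{The extremal graphs of large order in Plesn\'{i}k's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge4$ and let $n$ be large in terms of $d$. We prove that every graph of order $n$ and diameter $d$ with maximum average distance is a tree if $d$ is even, and a clique with trees attached if $d$ is odd. This answers a question of Cambie and confirms a conjecture of Cambie, Jooken and Nadjafi-Arani for all $d\ge4$. We also show that the maximum total distance is $\frac d2n^2-c_dn^{3/2}+e_dn+o(n)$, with explicit constants $c_d$ and $e_d$.
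\end{abstract}

\section{Introduction}

The Wiener index $W(G)$ of a connected graph is the sum of the distances between its unordered pairs of vertices. Dividing by the number of pairs gives the average distance. In 1984, Plesn\'{i}k~\cite{P84} found its minimum over the graphs of order $n$ and diameter $d$, and asked for the maximum $W_{n,d}$.

Mukwembi and Vetr\'{i}k~\cite{MV} treated trees of diameter at most $6$. For general graphs, Cambie~\cite{C} proved that $W_{n,d}=\frac d2n^2-\Theta(d^{3/2}n^{3/2})$ for fixed $d\ge3$ and large $n$. For large $d$, his upper and lower bounds on the second term differ by a factor of almost $5$. He asked whether all extremal graphs are trees when $d$ is even and $n$ is large~\cite[Question~6.1]{C}; see also the survey~\cite{KST}.

The closest earlier work is the recent paper of Cambie, Jooken and Nadjafi-Arani~\cite{CJN}. They found the coefficient of $n^{3/2}$ for trees of any fixed diameter. They also gave algorithms that compute, in time $O(n^2d)$, the best tree and the best \emph{clique-rooted tree}, that is, a forest of rooted trees whose roots have been made pairwise adjacent. Extending Cambie's question and conjectures of Sun, Ikica, \v{S}krekovski and Vuka\v{s}inovi\'{c}~\cite{SISV}, they conjectured that for large $n$ the value $W_{n,d}$ is attained by a tree if $d$ is even and by a clique-rooted tree if $d$ is odd~\cite[Conjecture~1]{CJN}.

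We prove this for all $d\ge4$, and show that there are no other extremal graphs.

\begin{thr}\label{main}
For every $d\ge4$ there is an $n_0(d)$ such that the following holds for $n\ge n_0(d)$. Every graph of order $n$ and diameter $d$ with Wiener index $W_{n,d}$ is a tree if $d$ is even, and a clique-rooted tree if $d$ is odd.
\end{thr}

In this range the algorithms of~\cite{CJN} therefore compute $W_{n,d}$ exactly. Our second result replaces the order of magnitude in~\cite{C} by an expansion.

\begin{thr}\label{expansion}
For fixed $d\ge4$, with $c_d$ and $e_d$ as in Definition~\ref{constants},
\[W_{n,d}=\tfrac d2n^2-c_dn^{3/2}+e_dn+o(n).\]
In particular, the maximum average distance is $d-2c_d/\sqrt n+O(1/n)$.
\end{thr}

For $d=4,\dots,8$, the pairs $(c_d,e_d)$ are $(2,-3)$, $(4,0)$, $(2\sqrt6,-2)$, $(3\sqrt6,3)$ and $(\sqrt{70},-1)$. Our method does not cover $d=3$.

Section~\ref{secbranch} describes the construction. It falls short of the trivial bound $d\binom n2$ for two main reasons: leaves in the same branch are near each other, and inner vertices are at distance less than $d$ from everything. Both losses can be seen in the last layers of a breadth-first search tree of an arbitrary graph. The upper bound in~\cite{C} rests on the observation that one of them must be large. In Section~\ref{secsecond} we show that the two losses can be added, since after discarding a few geodesics no pair of vertices is counted twice. This gives $c_d$.

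In Section~\ref{secrough} we deduce that most vertices of an extremal graph see almost the same branches, although possibly through different inner vertices or different centres. Such duplication may affect only the linear term. We compute that term in Section~\ref{seclinear} and find that duplication does not pay. It follows in Section~\ref{secexact} that most branches are attached to the rest of the graph at a single vertex, and this forces the global structure.

\subsection{Notation}

Throughout, $d\ge4$ is fixed and $n\to\infty$. Implied constants depend only on $d$, and $\tO$ also hides powers of $\log n$. Put $N=\sqrt n$, $\gamma=1/\log n$, $\ell=\lfloor d/2\rfloor$ and $h=\lfloor(d-1)/2\rfloor$. Let $\chi=1$ if $d$ is even and $\chi=0$ otherwise. We often use that
\[2h<d,\qquad h+2<d,\qquad d-h=\ell+1.\]

In a graph $G=(V,E)$ of diameter $d$, the \emph{deficit} of two vertices is $\delta(u,v)=d-d(u,v)$. They are \emph{far} if $\delta(u,v)=0$ and \emph{close} otherwise. The total deficit over all unordered pairs of distinct vertices is $D(G)=d\binom n2-W(G)$.

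\section{Branches and the lower bound}\label{secbranch}

Skeletons, their resistance and the AM-GM estimate in Lemma~\ref{slack} are taken from the analysis of trees in~\cite{CJN}. For odd $d$ we halve the weight of the root, to account for the central clique used in~\cite{C}.

A \emph{branch} is a rooted tree $T$ whose childless vertices, the \emph{leaves}, all have depth $h$. The other vertices are \emph{inner}, and they form the \emph{skeleton} $S$. A vertex of depth $h-j$ has \emph{level} $j$. A \emph{cluster} is the set of children of a vertex of level $1$. Let $a=a(T)=a(S)$ be the sum of all levels, $m=m(T)$ the number of leaves, and $m_x$ the number of leaves below $x\in S$. Put $\omega_x=\frac12$ if $d$ is odd and $x$ is the root, and $\omega_x=1$ otherwise.

For two leaves $v,w$, the number $d-d_T(v,w)$ is the sum of $2\omega_x$ over their common ancestors $x$. So its sum over all pairs of leaves is
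\[\beta(T)=\sum_{x\in S}\omega_xm_x^2-\tfrac{d-2}2m.\]

\begin{defi}\label{constants}
For a probability distribution $\lambda$ on the vertices of level $1$ in a skeleton $S$, let $\lambda_x$ be the mass at or below $x$. The \emph{resistance} of $S$ is $R=R(S)=\min_\lambda\sum_{x\in S}\omega_x\lambda_x^2$. Put
\[c=c_d=2\min_S\sqrt{a(S)R(S)},\]
and call $S$ \emph{optimal} if it attains this minimum. For optimal $S$, let $\lambda$ be the minimising distribution and put
\[M=N\sqrt{a/R},\qquad \Lambda(y)=\sum_{x\text{ of level }1}\lambda_x\bigl(d-1-d_S(x,y)\bigr),\qquad \kappa(S)=\sum_{y\in S}\bigl(\Lambda(y)-2R\bigr)-a.\]
Let $\kappa_d$ be the least value of $\kappa$ on an optimal skeleton, and $e_d=-1-\kappa_d-\chi\ell$.
\end{defi}

Since $R\ge\frac12$, only finitely many skeletons compete for the minimum, and $\lambda$ is unique by strict convexity. The number $\Lambda(y)$ is the average deficit between $y$ and the leaves, when these are distributed according to $\lambda$. Every optimal skeleton satisfies
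\begin{equation}\label{identities}
RM=\tfrac12cN,\qquad RM^2=an,\qquad a=\frac{cM}{2N}.
\end{equation}
For $p\ge1$, define the \emph{slack} of a branch as
\begin{equation}\label{defslack}
\sigma_p(T)=pa+\sum_{x\in S}\omega_xm_x^2-c\sqrt p\,m=pa+\beta(T)-\bigl(c\sqrt p-\tfrac{d-2}2\bigr)m.
\end{equation}

\begin{lem}\label{slack}
\begin{enumerate}[label=(\alph*)]
\item We have $\sigma_p(T)\ge0$ and $a\le c^2/2+\sigma_p(T)/p$. If $m\ge4c\sqrt p$, then $\sigma_p(T)\ge m^2/4$.
\item If $p\sim n$ and $\sigma_p(T)=o(n)$, then the skeleton is optimal and $m_x=\lambda_xM+o(N)=\Theta(N)$ for every inner vertex $x$.
\end{enumerate}
\end{lem}

\begin{proof}
By AM-GM, $pa+Rm^2\ge c\sqrt p\,m$. The rest of (a) follows from $\sum\omega_xm_x^2\ge m^2/2$.

In (b), part (a) leaves finitely many skeletons and bounds the numbers $m_x/\sqrt p$. The ratio $\sigma_p/p$ is a continuous function of these numbers, which vanishes only if the skeleton is optimal and $m_x/\sqrt p=\lambda_x\sqrt{a/R}$ for all $x$. Finally $\lambda_x>0$, as deleting the vertices of mass zero would lower $a$ without raising $R$.
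\end{proof}

\begin{lem}\label{small}
For $d\le8$ the optimal skeletons are the following, where $k_j$ is the number of vertices of level $j$. In each of them, every vertex $y$ other than the root has $\Lambda(y)=2R+1$.
\[\begin{array}{c|cccccc}
d&4&5&6&6&7&8\\\hline
(k_h,\dots,k_1)&(1)&(1,2)&(1,1)&(1,2)&(1,2,2)&(1,1,2)\\
a&1&4&3&4&9&7\\
R&1&1&2&3/2&3/2&5/2\\
\Lambda(\mathrm{root})-3R&0&0&-2&-1/2&-1/2&-5/2\\
\kappa&0&-1&-2&-1&-4&-4
\end{array}\]
\end{lem}

\begin{proof}
For $d=4$ there is one skeleton. Let $\omega$ be the weight of the root. For $d=5,6$ we minimise $aR=(2+k_1)(\omega+1/k_1)$. For $d=7,8$, Cauchy--Schwarz gives
\[aR\ge(3+2k_2+k_1)\Bigl(\omega+\frac1{k_2}+\frac1{k_1}\Bigr)\ge\Bigl(1+\sqrt{(3+2k_2)(\omega+1/k_2)}\Bigr)^2.\]
For $d=7$ the last expression exceeds $27/2$ unless $k_2=2$, and then the middle one does so for $k_1\ge4$. The skeleton $(1,2,3)$ has $aR=10(\frac12+\frac67)>27/2$. For $d=8$ the last expression exceeds $35/2$ unless $k_2=1$, and then the middle one does so unless $k_1=2$. In all listed skeletons $\lambda$ is uniform, and the entries follow directly.
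\end{proof}

Put $D_0=cn^{3/2}+\bigl(\kappa_d+\chi\ell-\frac{d-2}2\bigr)n$. Theorem~\ref{expansion} says that the least total deficit is $D_0+o(n)$.

\begin{prop}\label{construction}
Some graph of order $n$ and diameter $d$ has total deficit $D_0+O(N)$.
\end{prop}

\begin{proof}
Take $k=\lfloor n/M\rfloor$ copies of an optimal skeleton $S$ with $\kappa(S)=\kappa_d$. Join their roots to a new vertex if $d$ is even, and to each other if $d$ is odd. Attach the remaining $p=n-k|S|-\chi$ vertices as leaves, so that $m_x=\lambda_xM+O(1)$ in every branch. The slack is a nonnegative quadratic polynomial in the cluster sizes, and these are within $O(1)$ of its zero. So every branch has slack $O(1)$.

Vertices of levels $i$ and $j$ in different branches have deficit $i+j$. By~\eqref{defslack} and~\eqref{identities}, the pairs of leaves, together with the pairs of a leaf and an inner vertex of another branch, contribute
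\[\sum_T\bigl(\beta(T)+a(p-m(T))\bigr)=cp^{3/2}-\bigl(\tfrac{d-2}2+a\bigr)p+O(N)=cn^{3/2}-\bigl(3R|S|+\tfrac{d-2}2+a\bigr)n+O(N).\]
Up to $O(N)$, the pairs of a leaf and an inner vertex of the same branch contribute $n\sum_y\Lambda(y)$, the pairs of inner vertices contribute $k^2a|S|=R|S|n$, and the central vertex contributes $\chi\ell n$.
\end{proof}

\section{A sharp second-order term}\label{secsecond}

From now on $G=(V,E)$ has order $n$, diameter $d$ and Wiener index $W_{n,d}$. Thus $D=D(G)\le D_0+O(N)$. This section proves the following.

\begin{thr}\label{second}
We have $D\ge cn^{3/2}-O(n)$.
\end{thr}

Give the $i$th edge of $G$ length $1+2^{-i}$, and let $P(u,v)$ be the unique shortest $u$--$v$ path for these lengths. It is a geodesic of $G$, and its subpaths are again of this form. Distances will always be unweighted.

\begin{defi}\label{selection}
Let $L\subseteq V$ and let $t$ be a positive integer. A \emph{crowd} is a set of at least $t$ vertices of $L$ with a common neighbour in $G$. A far pair $u,v\in L$ is \emph{bad} if all members of some crowd are close to both $u$ and $v$.

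Start with the paths $P(u,v)$ for all far pairs in $L$ that are not bad, each of which may be read in either direction. As long as some path $x_0\dots x_{d-1}$ is the initial segment of at least one but fewer than $t$ of the remaining paths, delete those paths. The paths left at the end are \emph{kept}.

For $u\in L$, let $F_u$ be the forest formed by the last $h$ edges of the kept paths starting at $u$. If $y$ is an inner vertex of $F_u$, we call $u\to y$ an \emph{arc} with \emph{head} $y$.
\end{defi}

The paths $P(u,\cdot)$ form a tree, so $F_u$ is a disjoint union of branches. Its clusters are crowds, and its vertices $y$ of level $j$ have $\delta(u,y)=j$. In particular, the ends of an arc are at distance at least $\ell+1$. Put $\delta_u(v,w)=d-d_{F_u}(v,w)$ if $v,w$ are distinct leaves of one branch of $F_u$, and $\delta_u(v,w)=0$ otherwise. Then $0\le\delta_u\le\delta$.

\begin{lem}\label{overlap}
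\begin{enumerate}[label=(\alph*)]
\item Let $u,v\in L$ be far and not bad, and let $y\in P(u,v)$ with $1\le d(y,v)\le h$. Then $y\to u$ is not an arc, and $\delta_s(u,y)=0$ for every $s\in L$.
\item If every vertex of $L$ is close to at most $\Delta$ vertices of $L$, then a vertex sends at most $h\Delta/t$ arcs into any one crowd.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\to u$, then $u$ lies on a kept path $P(y,v')$. Let $C$ be the cluster of $y$ in $F_{v'}$. Its parent is at distance $d(y,u)-1\le d-2$ from $u$, so all of $C$ is close to $u$. If $\delta_s(u,y)>0$, then the cluster $C$ of $y$ in $F_s$ is close to $u$. In both cases $C$ lies within distance $h+2<d$ of $v$, so $u,v$ is bad.

(b) Each head of an arc from $u$ has at least $t$ leaves of $F_u$ below it, and each leaf lies below $h$ heads. If the head is in the crowd, its leaves are within distance $h+2$ of any fixed member of the crowd.
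\end{proof}

By (a), no pair is an arc in both directions, and every $\delta_s$ vanishes on every arc. Write $p=|L|$, and define the \emph{surplus} of $s\in L$ as
\[X(s)=\sum_{\{v,w\}\text{ not an arc}}\bigl(\delta(v,w)-\delta_s(v,w)\bigr)+\sum_{T\text{ branch of }F_s}\sigma_p(T).\]
Let $\bar X$ be its average over $L$. A pair is \emph{$s$-irregular} if it is not an arc and $\delta>\delta_s$ on it. There are at most $X(s)$ such pairs. Let $Z$ be the number of ordered pairs in $L^2$ that are not joined by a kept path. Let $Z_{\rm close}$ and $Z_{\rm bad}$ count the close and the bad ones.

\begin{lem}\label{count}
We have
\[D\ge cp^{3/2}-\tfrac{d-2}2p-\frac{cZ}{\sqrt p}+\bar X\qquad\text{and}\qquad Z\le Z_{\rm close}+Z_{\rm bad}+4t\bar X.\]
\end{lem}

\begin{proof}
Extend $a$ and $m$ additively to forests. The arcs have total deficit $\sum_ua(F_u)$, so~\eqref{defslack} gives
\[X(s)=D-\sum_{u\in L}a(F_u)+p\,a(F_s)-\bigl(c\sqrt p-\tfrac{d-2}2\bigr)m(F_s).\]
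When we average over $s$, the two middle terms cancel and $m(F_s)$ becomes $p-Z/p$. This proves the first inequality.

Choose $s$ with $X(s)\le\bar X$. After a deletion step at $x_0\dots x_{d-1}$, no remaining path from $x_0$ passes through $x_{d-1}$. So $x_0\to x_{d-1}$ is not an arc, and by Lemma~\ref{overlap}(a) the pair $\{x_0,x_{d-1}\}$ is $s$-irregular. Hence there are at most $2\bar X$ steps, and each loses fewer than $2t$ ordered pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Put $\varepsilon=1/(30c)$, $t=\lceil\varepsilon N\rceil$ and $\Delta=\varepsilon^2n/(4h)$. Let $L$ consist of the vertices that are close to at most $\Delta$ vertices. As $D=O(n^{3/2})$, we have $p=n-O(N)$ and $Z_{\rm close}=O(n^{3/2})$.

For $w\in L$, let $U(w)$ be the set of vertices $u$ close to $w$ for which $u\to w$ is not an arc. Since $h\Delta/t\le t/4$, Lemma~\ref{overlap}(b) shows that every bad pair lies in $U(w)$ for at least $t/2$ vertices $w\in L$. So $Z_{\rm bad}\le\frac2t\sum_{w\in L}|U(w)|^2$.

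Choose $s$ with $X(s)\le\bar X$. Let $i(w)$ count the $s$-irregular pairs containing $w$. Let $m(w)=m(T)$ if $w$ is a leaf of the branch $T$ of $F_s$, and $m(w)=0$ if it is not a leaf of $F_s$. At most $hn/t$ arcs leave $w$, so $|U(w)|\le O(N)+i(w)+m(w)$. Both $i(w)$ and $m(w)$ are at most $\Delta$. Using Lemma~\ref{slack}(a) for the branches with more than $4cN$ leaves, we get
\[\sum_{w\in L}i(w)^2\le2\Delta\bar X,\qquad\sum_{w\in L}m(w)^2=\sum_Tm(T)^3\le16c^2n^2+4\Delta\bar X.\]
Hence $Z_{\rm bad}\le O(n^{3/2})+36\Delta\bar X/t$, and so $Z\le O(n^{3/2})+14\varepsilon N\bar X$. Lemma~\ref{count} now yields $D\ge cn^{3/2}-O(n)+\bar X/2$.
\end{proof}

Since $D\le cn^{3/2}+O(n)$, the proof also shows that, for this choice of $L$ and $t$,
\begin{equation}\label{stable}
\bar X=O(n)\qquad\text{and}\qquad Z=O(n^{3/2}).
\end{equation}

\section{The rough structure of an extremal graph}\label{secrough}

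In this section we compare the forests $F_u$, with $L$ and $t$ as in the last proof. By~\eqref{stable} we can fix $s\in L$ such that $X(s)=O(n)$ and $F=F_s$ has $n-O(N)$ leaves. By Lemma~\ref{slack}(a), $F$ has $\Theta(N)$ branches, each with $\Theta(N)$ leaves. We say \emph{irregular} for $s$-irregular. There are $O(n)$ irregular pairs, and they include every pair at distance at most $\ell$ on which $\delta\ne\delta_s$.

Call a branch \emph{tight} if its slack is at most $\gamma n$. Lemma~\ref{slack}(b) applies to tight branches. A branch of some $F_u$ is a \emph{copy} of a tight branch $T$ of $F$ if there is an isomorphism of their rooted skeletons under which corresponding clusters differ in at most $\sqrt\gamma N$ vertices. An arc $u\to y$ is \emph{stray} if the branch of $F_u$ containing $y$ is not a copy. Let $I^*$ be the set of all inner vertices of copies.

\begin{lem}\label{copies}
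There are $\tO(n)$ stray arcs. For all but $\tO(n)$ pairs $(u,T)$, with $u\in L$ and $T$ a branch of $F$, the forest $F_u$ contains a copy of $T$. Moreover $|I^*|=O(N)$.
\end{lem}

\begin{proof}
Fix $u$, and call a pair \emph{discordant} if $\delta_u\ne\delta_s$ on it. Such a pair is $u$-irregular or $s$-irregular, so there are at most $X(u)+X(s)$ of them. Let $T_1$ be a tight branch of $F$ or of $F_u$ whose leaves lie in at most $\gamma n$ discordant pairs. This excludes $\tO(1+X(u)/n)$ branches.

In each cluster of $T_1$, choose a leaf $v$ lying in $O(\gamma N)$ discordant pairs. In $F_u$, the other leaves below the level-$j$ ancestor of a leaf $v$ are the vertices $w$ with $\delta_u(v,w)\ge d-2j$, and likewise in $F$. So $v$ is a leaf of both forests, and its two ancestors of level $j$ have the same leaves below them, up to $O(\gamma N)$ exceptions. Match these ancestors. In either forest, the inner vertices of one level have disjoint leaf sets of size at least $t$. The matching therefore embeds the skeleton of $T_1$ in that of a branch $T_2$ of the other forest. As $T_1$ has $O(1)$ clusters, only $O(\gamma N)$ leaves of $T_2$ lie outside the matched clusters, so the embedding is onto.

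Distinct branches of one forest have distinct partners, and only $\tO(1)$ branches of $F$ are not tight. Thus $\tO(1+X(u)/n)$ branches of $F$ have no copy in $F_u$, and the same bound holds for the branches of $F_u$ that are not copies. By Lemma~\ref{slack}(a), it also holds for the number of inner vertices in the latter. Summing over $u$ proves the first two claims.

Let $x_0\dots x_d$ be kept. If $d\ge6$, then $x_\ell$ is not a leaf of $F$, since its cluster would be close to both $x_0$ and $x_d$. So $\{x_0,x_\ell\}$ is irregular. If $d=4$, then $\{x_0,x_1\}$ is irregular, as is every edge. For $d\ne5$ there are thus $O(n)$ possible segments $x_0\dots x_h$, and every vertex of $I^*$ lies on at least $t$ of them.

Let $d=5$. By Lemma~\ref{small}, a vertex of $I^*$ has at least $t$ neighbours, or is at distance $2$ from $\Omega(N)$ vertices in each of two clusters of $F$. In both cases it lies in $\Omega(N)$ irregular pairs. So $|I^*|=O(N)$ here as well.
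\end{proof}

Call a pair of leaves of $F$ \emph{deviant} if it avoids $I^*$ and $\delta>\delta_s$ on it. It is then irregular or a stray arc, so there are $\tO(n)$ deviant pairs. A branch of $F$ is \emph{typical} if it is tight, has at most $\gamma N$ leaves in $I^*$, and meets at most $\gamma n$ deviant pairs. All but $\tO(1)$ branches are typical.

A vertex \emph{touches} a typical branch $T$ if it is within distance $h$ of at least $t/2$ leaves of $T$. The inner vertices of a copy of $T$ touch $T$. A vertex touching $T$ neither touches another typical branch nor is a leaf of one: as $2h<d$ and $h+2<d$, either would create $\Omega(n)$ deviant pairs.

If $y$ is an inner vertex of two copies of a typical branch $T$, it represents the same vertex of $T$ in both. Indeed, suppose it represents $x\ne x'$, of levels $j\le j'$. Then $y$ is at distance exactly $j$ from almost all leaves below $x$, and exactly $j'$ from almost all leaves below $x'$. So $x$ is not below $x'$. This gives $\Omega(n)$ pairs of leaves at distance at most $2j'$ in $G$ and at least $2j'+2$ in $T$, a contradiction. In particular the level of $y$ and the number $\Lambda(y)$ are well defined.

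\begin{defi}
A pair $(u,T)$, with $u\in L$ and $T$ a branch of $F$, is \emph{clean} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $T$ is typical and $F_u$ contains a copy $T^u$ of $T$.
\item Every vertex that touches $T$ and is close to $u$ is an inner vertex of $T^u$.
\item If $d$ is even, the common midpoint $z(u,T)$ of the kept paths from $u$ to the leaves of $T^u$ lies in at least $n^{0.6}$ irregular pairs.
\end{enumerate}
Let $I_T$ be the set of inner vertices of the copies $T^u$, and $Q_T$ the set of midpoints $z(u,T)$, over all $u$ for which $(u,T)$ is clean. For odd $d$, put $Q_T=\emptyset$.
\end{defi}

The sets $I_T$ are pairwise disjoint. By (ii), $Q_T$ is disjoint from $I_T$.

\begin{lem}\label{clean}
All but $O(n^{1.1})$ pairs $(u,T)$ are clean.
\end{lem}

\begin{proof}
After excluding $\tO(n)$ pairs, we may assume that (i) holds and that $u\notin I^*$ is a leaf of a typical branch $T_0$. Then $T_0\ne T$, since $u$ is far from some leaves of $T$.

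Suppose $x$ violates (ii). It is not a leaf of $T_0$, so $\{u,x\}$ is irregular or an arc. An arc $x\to u$ is stray. An arc $u\to x$ is stray or ends in a copy of a branch that is not typical. So there are $\tO(n)$ choices for $(u,x)$, and $x$ determines $T$.

Suppose $z=z(u,T)$ violates (iii). If $z$ is a leaf of $T$, then $\{u,z\}$ is irregular, which leaves $O(n)$ choices. Otherwise $z$ forms irregular pairs with $\Omega(N)$ leaves of $T$, so there are $O(N)$ choices for $(z,T)$. For each of them, at most $n^{0.6}+O(N)$ vertices $u$ are at distance $\ell$ from $z$.
\end{proof}

\begin{lem}\label{duplicates}
Let $(u,T)$ and $(v,T)$ be clean.
\begin{enumerate}[label=(\alph*)]
\item Every $y\in I_T$ of level less than $h$ is within distance $h$ of the root of $T^u$.
\item If the skeletons of $T^u$ and $T^v$ share a vertex of level at least $2$, they have the same vertices.
\item If $d\ge9$, the skeletons of $T^u$ and $T^v$ have the same vertices.
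\end{enumerate}
\end{lem}

\begin{proof}
(a) The vertex $y$ and its neighbours touch $T$. If $y$ is close to $u$, it is an inner vertex of $T^u$. Otherwise it has a neighbour at distance $d-1$ from $u$, and this neighbour has level $1$ in $T^u$.

(b) The neighbours of the shared vertex in the skeleton of $T^v$ are close to $u$, so by (ii) they are shared too. Repeating this reaches the whole skeleton.

(c) Here $h\ge4$. A vertex $y$ of level $3$ in $T^v$ is within distance $d-3$ of both ends of a kept path, so no crowd lies within distance $2$ of $y$. This rules out the second case in the proof of (a). Hence $y$ is shared, and (b) applies.
\end{proof}

Two branches $T_1,T_2$ of $F$ are \emph{linked} if there are clean pairs $(u,T_2)$ and $(v,T_1)$ such that $u$ is a leaf of $T_1^v$ and $v$ is a leaf of $T_2^u$. The roots of these two copies then lie on $P(u,v)$, at distance $d-2h$ from each other. If at least two thirds of the leaves of each branch form a clean pair with the other branch, then random leaves $u\in T_1$ and $v\in T_2$ work with probability at least $\frac13-o(1)$. By Lemma~\ref{clean}, only $O(n^{0.6})$ pairs of branches are not linked.

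Call a branch of $F$ \emph{good} if it is linked to all but at most $\gamma N$ others. Good branches are typical, and all but $\tO(n^{0.1})$ branches are good. Let $I$ be the union of the sets $I_T$ over the good branches. By Lemmas~\ref{copies} and~\ref{clean},
\begin{equation}\label{heads}
|I|=O(N),\qquad\text{and all but $\tO(n^{1.1})$ arcs have their head in $I$.}
\end{equation}

\section{The linear term}\label{seclinear}

We now repeat the count of Section~\ref{secsecond} with $I$ removed from the set of endpoints, and estimate the deficits at $I$ directly. Sums over $T$ run over the good branches. Inside such a sum, $S,a,R,M$ refer to the skeleton of $T$. Note that $\sum_TM=n+o(n)$.

Call a close pair of distinct vertices outside $I$ \emph{foreign} unless both are leaves of one good branch. A foreign pair is irregular, an arc, or a pair of leaves of a branch that is not good. By~\eqref{heads} there are $\tO(n^{1.1})$ of them. Let $H$ be the set of vertices lying in at least $n^{0.6}$ irregular pairs or at least $n^{0.7}$ foreign pairs. Then $|H|=\tO(n^{0.4})$, and $H$ contains every $Q_T$.

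Apply Definition~\ref{selection} with
\[L'=V\setminus(I\cup H)\qquad\text{and}\qquad t'=\lceil\gamma N\rceil.\]
We mark the resulting objects with a prime, and call the resulting arcs \emph{new}. All but $o(N)$ leaves of each good branch lie in $L'$, and each vertex of $L'$ is close to $O(n^{0.7})$ vertices of $L'$.

If $w\in L'$ is close to two far vertices $u,v\in L'$, then $\{u,w\}$ or $\{v,w\}$ is foreign. There are $\tO(n^{1.8})$ such triples, so $Z'_{\rm bad}=\tO(n^{1.3})$. Also $Z'_{\rm close}\le\sum_Tm(T)^2+\tO(n^{1.1})$. Since $t'=o(N)$, Lemma~\ref{count} gives $\bar X'=O(n)$. Consequently,
\begin{equation}\label{lost}
\text{all but $o(n^{3/2})$ of the pairs counted by $Z'$ consist of leaves of one good branch.}
\end{equation}
By~\eqref{identities}, $\frac32cN=3RM$ and $cM^2/N=2aM$. Lemma~\ref{count}, with $p'=n-|I|-o(N)$, therefore gives
\begin{equation}\label{secondrun}
D\ge cn^{3/2}-\tfrac{d-2}2n-\sum_TM\bigl(3R|I_T|+2a\bigr)+\bar X'-o(n).
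\end{equation}

For $u\in L'$, consider the following four disjoint kinds of pairs, where $T$ is any good branch.
\begin{enumerate}[label=(\Alph*)]
\item Pairs inside $I$.
\item Pairs $\{y,v\}$ with $y\in I_T$ and $v\in L'$ a leaf of $T$.
\item Pairs $\{z,v\}$ at distance $\ell$, with $z\in Q_T$ and $v\in L'$ a leaf of $T$.
\item Pairs $\{v,w\}\subseteq L'$ of leaves of $T$, provided that $u$ is a leaf of $T$.
\end{enumerate}
The function $\delta'_u$ vanishes on all of them, since the leaves of $F'_u$ lie in $L'$ and are far from $u$.

None of them is a new arc. This is clear for (A) and (C). Suppose a leaf $v$ of $T$ sends a new arc to $y$ along a kept path $P(v,v')$. If $y\in I_T$, take a cluster below $y$ in a copy of $T$. If $y$ is a leaf of $T$, take its cluster in $T$. The members of this cluster that are leaves of $T$ and lie in $L'$ form a crowd. This crowd is close to $v$ and within distance $\max\{2h,h+2\}$ of $v'$, which is impossible.

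So these pairs contribute their full deficit to $X'(u)$. Let $\rho(u)\ge0$ be the rest of $X'(u)$, which includes the slack of all branches of $F'_u$, and let $\bar\rho$ be its average over $L'$. Call a good branch \emph{simple} if $|I_T|=|S|$ and $|Q_T|=\chi$. The next result includes Theorem~\ref{expansion}.

\begin{thr}\label{linear}
We have $D=D_0+o(n)$ and $\bar\rho=o(n)$, and all but $o(N)$ good branches are simple.
\end{thr}

\begin{proof}
Let $g(T)$ be the minimum, over clean pairs $(u,T)$, of the number of vertices of $I_T$ within distance $h$ of the root of $T^u$. Let $T_1,T_2$ be good and linked through copies with roots $r_1,r_2$. For $y_i\in I_{T_i}$, the triangle inequality gives
\[\delta(y_1,y_2)\ge\bigl(h-d(y_1,r_1)\bigr)+\bigl(h-d(y_2,r_2)\bigr).\]
Summing over the pairs for which both brackets are nonnegative, we get at least $g(T_1)a(T_2)+g(T_2)a(T_1)$. By~\eqref{identities}, the sum of $a$ over the good branches linked to a given good branch is $cN/2+o(N)$. So the pairs (A) contribute at least $\sum_TMRg(T)-o(n)$.

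Each $y\in I_T$ contributes at least $M\Lambda(y)-o(N)$ to (B), and each $z\in Q_T$ contributes $\ell M-o(N)$ to (C). In particular $\sum_T|Q_T|=O(N)$. If $u$ is a leaf of $T$, the pairs (D) contribute at least $\beta(T)-o(n)=an-o(n)$. On average over $u$ this is $\sum_TaM-o(n)$. Substituting in~\eqref{secondrun}, we obtain
\begin{equation}\label{final}
D\ge cn^{3/2}-\tfrac{d-2}2n+\sum_TMf(T)+\bar\rho-o(n),
\end{equation}
where
\[f(T)=\sum_{y\in I_T}\bigl(\Lambda(y)-3R\bigr)+Rg(T)+\ell|Q_T|-a.\]

If $T$ is simple, then $f(T)=\kappa(S)+\chi\ell$. We claim that otherwise $f(T)$ exceeds this value by at least $1$. For $d\ge9$, Lemma~\ref{duplicates}(c) gives $|I_T|=|S|$, so $|Q_T|\ge2$ and the claim holds.

Let $d\le8$. Suppose $I_T$ has $1+b$ vertices of level $h$ and $|S|-1+b'$ others. Lemma~\ref{duplicates}(a) gives $g(T)\ge|S|+b'$. By Lemma~\ref{small}, the excess is at least
\[b'+b\bigl(\Lambda(\mathrm{root})-3R\bigr)+\ell\bigl(|Q_T|-\chi\bigr).\]
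\begin{itemize}
\item Let $d$ be even. Any two copies of $T$ share a leaf $v$, and the root of $T^u$ is the second vertex of $P(z(u,T),v)$. So the midpoint determines the root, and $|Q_T|\ge1+b$. As $\Lambda(\mathrm{root})-3R+\ell\ge1$, the excess is at least $b'+b+\ell(|Q_T|-1-b)\ge1$.
\item Let $d=7$. Lemma~\ref{duplicates}(b) gives $b'\ge2b$, so the excess is at least $b'-b/2\ge1$.
\item Let $d=5$. The excess is at least $b'$. If $b'=0$, then any two roots in $I_T$ have a common neighbour. Hence $g(T)=|S|+b$, and the excess is $b\ge1$.
\end{itemize}
This proves the claim. Now~\eqref{final} gives $D\ge D_0+\sum_{T\text{ not simple}}M+\bar\rho-o(n)$, and Proposition~\ref{construction} finishes the proof.
\end{proof}

\section{The extremal graphs}\label{secexact}

It remains to prove Theorem~\ref{main}. Choose $\zeta\to0$ such that $\bar\rho=o(\zeta n)$. By~\eqref{lost}, all but $o(n)$ vertices $u\in L'$ satisfy
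\begin{equation}\label{nice}
\rho(u)\le\zeta n\qquad\text{and}\qquad m(F'_u)=n-O(N).
\end{equation}
For such $u$, Lemma~\ref{slack}(b) applies to every branch of $F'_u$. Fix $s'\in L\cap L'$ satisfying~\eqref{nice} such that $(s',T)$ is clean for all but $o(N)$ branches $T$, and put $F^*=F'_{s'}$. Call a pair \emph{residual} if it is not a new arc, has $\delta>\delta'_{s'}$, and is not of one of the kinds (A)--(D) for $s'$. There are at most $\rho(s')=o(n)$ residual pairs. No leaf of $F^*$ lies in a pair of kind (D), since it is far from $s'$.

For even $d$ and a branch $B$ of $F^*$, let $z_B$ be the common midpoint of the kept paths from $s'$ to its leaves. A leaf $u$ of a branch $B$ of $F^*$ is \emph{perfect} if it satisfies~\eqref{nice}, and every vertex close to $u$ lies in $B$, is an inner vertex of $F'_u$, or (for even $d$) equals $z_B$.

\begin{lem}\label{perfect}
All but $o(n)$ vertices of $G$ are perfect leaves.
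\end{lem}

\begin{proof}
We saw that no new arc joins two leaves of a good branch, so every new arc with head in $L'$ is foreign. If $u\to y$ is a new arc along $P(u,v)$, then the whole cluster of $u$ in $F'_v$ sends new arcs to $y$. So only $\tO(n^{1.1}/t')=o(n)$ vertices of $L'$ are heads of new arcs.

Together with Theorem~\ref{linear}, this shows that all but $o(n)$ vertices $u$ have the following properties. The vertex $u$ satisfies~\eqref{nice}, is a leaf of a branch $B$ of $F^*$, lies in no residual pair, and is not the head of a new arc. It is also a leaf of both $T$ and $T^{s'}$, where $T$ is simple, $(s',T)$ is clean, and every cluster of $T^{s'}$ contains a leaf of $F^*$.

Both $T^{s'}$ and $B$ consist of final segments of the paths $P(s',\cdot)$. Hence $I_T\subseteq B$, and $Q_T=\{z_B\}$ if $d$ is even. Let $x\notin B$ be close to $u$. Then $\delta'_{s'}(u,x)=0$, and the pair is neither residual nor of kind (A), (B) or (D). So $u\to x$ is a new arc, or the pair is of kind (C) and $x=z_B$.
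\end{proof}

Call a branch $B$ of $F^*$ \emph{pendant} if it has a perfect leaf, and every edge of $G$ leaving $B$ is incident with $z_B$ (for even $d$) or with the root of $B$ (for odd $d$).

\begin{lem}\label{pendant}
All but $o(N)$ branches of $F^*$ are pendant.
\end{lem}

\begin{proof}
By Lemma~\ref{perfect}, we may assume that every cluster of $B$ contains a perfect leaf. Suppose an edge $wx$, with $w\in B$ and $x\notin B$, violates the definition. If $w$ is inner, then $x$ is within distance $\ell$ of a perfect leaf $u$ below $w$. This is impossible, as the inner vertices of $F'_u$ are at distance at least $\ell+1$ from $u$. So $w$ is a leaf. A perfect leaf $u$ in its cluster has $d(u,x)\le3$, so $x$ is an inner vertex of $F'_u$ and $d\le5$. We show that only $o(N)$ vertices $w$ arise in this way.

Let $C$ be a cluster of $F'_u$ below $x$. Its $\Omega(N)$ members are close to $w$, and they lie outside $B$ because they are far from $u$. So each forms a residual pair or a new arc with $w$. By Lemma~\ref{overlap}(b), $w$ sends $o(N)$ new arcs into $C$. Thus $w$ lies in $\Omega(N)$ residual pairs or is the head of $\Omega(N)$ new arcs.

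Suppose $w$ is an inner vertex of a branch of some $F'_v$ with slack at most $\zeta n$. By Lemma~\ref{small}, either $w$ has $\Omega(N)$ neighbours in $L'$, or $d=5$ and $w$ is at distance $2$ from $(2+o(1))N$ leaves of that branch, while its cluster in $F^*$ has size $(1+o(1))N$. In both cases $w$ lies in $\Omega(N)$ residual pairs.

By Lemma~\ref{slack}(a), the branches with slack above $\zeta n$ account for only $O(\bar\rho/\zeta)=o(n)$ new arcs. So every $w$ lies in $\Omega(N)$ pairs from a fixed family of $o(n)$ pairs, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for even $d$]
Let $u$ be a leaf of a pendant branch $B$. For $v\notin B$ we have $d\ge d(u,v)=\ell+d(z_B,v)$. So every vertex, inside or outside $B$, is within distance $\ell$ of $z_B$. A breadth-first search tree from $z_B$ then has diameter $d$. Its Wiener index exceeds that of $G$ unless it equals $G$.
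\end{proof}

\begin{lem}\label{spanning}
If $d$ is odd, then $G$ has a spanning forest of branches with optimal skeletons and clusters of size $\Theta(N)$, in which every root is adjacent in $G$ to all but $o(N)$ other roots.
\end{lem}

\begin{proof}
Let $B$ be pendant, with root $r$ and a perfect leaf $u$. For $v\notin B$ we have $d(u,v)=h+d(r,v)$, and $F'_u$ is disjoint from $B$. Each of the $O(N)$ vertices outside $B\cup F'_u$ is far from $u$. It has a neighbour outside $B$ at distance $d-1$ from $u$, and this neighbour has level $1$ in $F'_u$. Attach the vertex there as a leaf. Together with $B$, this gives a spanning forest with the required skeletons and clusters. Its set of roots $K_B$ consists of $r$ and the neighbours of $r$ outside $B$.

Let $B'$ be another pendant branch, with root $r'$ and a perfect leaf $u'$. Since $d(u,u')\le2h+1$, the roots $r$ and $r'$ are adjacent. Suppose $y\in K_B\setminus K_{B'}$. Then $y\notin B\cup B'$ and $d(r',y)=2$, so $y$ has level $h-1$ in $F'_{u'}$. Let $C$ be a cluster of $F'_{u'}$ below $y$. It avoids $B$, since no geodesic from $u'$ to $B$ passes through $y$. Every $v\in C$ satisfies
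\[d-1=d(u',v)-1\le d(u,v)\le(h+1)+(h-1)=d-1,\]
and so has level $1$ in $F'_u$. The members of $C$ have a common neighbour. Hence their $\Omega(n)$ children in $F'_u$ are pairwise within distance $4<d$, contradicting $D=O(n^{3/2})$.

So $K_B$ does not depend on $B$, and the root of every pendant branch is adjacent to all other roots. The branches of our forest with any other root avoid the pendant branches, which cover $n-o(n)$ vertices. There are therefore $o(N)$ other roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for odd $d$]
Take the forest of Lemma~\ref{spanning}. Let $G^\circ$ be the clique-rooted tree of diameter $d$ obtained from it by joining all roots, and let $\delta^\circ$ denote its deficits. We have $\delta\ge\delta^\circ$ inside each branch, between branches whose roots are adjacent in $G$, and on all pairs of leaves. The sum of $\delta^\circ$ between any two branches is $O(N)$.

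Fix a constant $\theta>0$ such that all clusters have size at least $10\theta N$. A leaf is \emph{noisy} if it lies in at least $\theta N$ pairs of leaves with $\delta>\delta^\circ$. A branch is noisy if it has at least $\theta N$ noisy leaves. The other leaves and branches are \emph{quiet}. If there are $\nu>0$ noisy branches, the sum of $\delta-\delta^\circ$ over the pairs meeting them is at least
\[\tfrac12\nu\theta^2n-\nu\cdot o(N)\cdot O(N)>0.\]

We claim that this sum is also positive between any two quiet branches $B_1,B_2$ whose roots $r_1,r_2$ are not adjacent in $G$. Since $D(G)\le D(G^\circ)$, it will follow that all branches are quiet and all roots are adjacent. Then $G$ contains $G^\circ$, and so equals it.

Each quiet leaf of one of $B_1,B_2$ is far from some quiet leaf in every cluster of the other. Let $u\in B_1$ and $v\in B_2$ be far quiet leaves, and write $P(u,v)=x_0\dots x_d$ with $x_0=u$.

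Suppose $d\ge7$. Every vertex other than a root has a whole cluster within distance $h-1$. For $x_h$ or $x_{h+1}$, such a cluster would be close to both $u$ and $v$, making one of them noisy. So both are roots. The leaves below $x_h$ are close to $u$, hence $x_h=r_1$, and likewise $x_{h+1}=r_2$. Thus $r_1$ and $r_2$ are adjacent, and the claim is vacuous.

Now let $d=5$, so that each branch has two clusters and $a=4$. Every vertex has a whole cluster of its own branch within distance $2$. As $u$ and $v$ are quiet, $x_1,x_2\in B_1$ and $x_3,x_4\in B_2$. Neither $x_1$ nor $x_2$ is a quiet leaf, since both are within distance $2$ of $x_3$. Moreover $x_1$ is the parent of $u$ or lies in its cluster, for otherwise $u$ would be within distance $3$ of the whole other cluster of $B_1$.

Let $\Sigma(v)$ be the sum of $\delta(v,y)$ over the vertices $y\in B_1$ that are not quiet leaves, and define $\Sigma(u)$ symmetrically. Choosing $u$ in each cluster of $B_1$ gives two distinct vertices $x_1$ of deficit $1$ and a vertex $x_2$ of deficit $2$. So $\Sigma(v)\ge4$, and likewise $\Sigma(u)\ge4$. Any two roots have a common neighbour, so $\delta(v,r_1)\ge1$. Hence $\Sigma(v)\ge5$ if $x_2\ne r_1$, and $\Sigma(u)\ge5$ if $x_3\ne r_2$.

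One of these alternatives holds for every far quiet pair $u,v$. So either all quiet leaves of $B_2$ have $\Sigma\ge5$, or all quiet leaves of $B_1$ far from some fixed quiet $v$ do. In both cases at least $18\theta N$ quiet leaves have $\Sigma\ge5$. No pair is counted in two of the sums $\Sigma$, so the total deficit between $B_1$ and $B_2$ is at least
\[4\bigl(m(B_1)+m(B_2)-2\theta N\bigr)+18\theta N.\]
In $G^\circ$ it is $4\bigl(m(B_1)+m(B_2)\bigr)+24$, which is smaller. This proves the claim.
\end{proof}

\section{Conclusion and open problems}

For $d\ge4$ and large order, Plesn\'{i}k's problem reduces to the optimisation over trees and clique-rooted trees carried out in~\cite{CJN}. The inequality $h+2<d$ behind Lemma~\ref{overlap} fails for $d=3$, and we leave that case open. There, a clique with $\sqrt{2n}+O(1)$ leaves at each vertex has total deficit $\sqrt2\,n^{3/2}+O(n)$.

\begin{q}
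Is $W_{n,3}=\frac32n^2-(\sqrt2+o(1))n^{3/2}$, as the conjecture in~\cite{CJN} would imply?
\end{q}

We have also made no attempt to estimate the threshold in Theorem~\ref{main}.

\begin{q}
Can $n_0(d)$ be taken to be polynomial in $d$?
\end{q}

\end{document}
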